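\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sm}{\sqrt\mu}
\newcommand{\Hneg}{L^2_p\dot H^{-\sigma}_x}
\DeclareMathOperator{\re}{Re}

\title[Nonlinear quantum Fokker--Planck equation: a short proof]
{A short proof of global existence and decay for the nonlinear
quantum Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

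\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi, Hwang, and Hyun on the
self-consistent quantum Fokker--Planck equation near equilibrium in $\R^3$.
It covers global existence, uniqueness, nonnegativity, the Pauli bound, and
algebraic decay for data in a negative Sobolev space. An orthogonal projection
of the collision flux factorizes the equation, and a finite-rank truncation of
the velocity gradient yields damping of each spatial frequency. One linear
estimate and one product estimate then give the global solution by contraction,
in a time-dependent norm from which the decay rates follow. The proof needs no
local existence theory, macroscopic equations, or induction on derivatives.
It works in $H^s$ for every real $s>3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A collision operator that conserves mass, momentum, and energy dissipates only
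part of a perturbation of equilibrium. The rest is damped through its coupling
with transport. In the macro--micro energy method \cite{Guo04}, this damping is
extracted from a system of equations for the fluid coefficients. Decay rates in
the whole space can then be obtained by interpolation with a negative Sobolev
norm \cite{GW12}. For the classical Fokker--Planck equation with these three
conservation laws, see \cite{LY21}.

Quantum Fokker--Planck equations with fixed diffusion and friction coefficients
were solved near equilibrium in \cite{NS07,LZ15}. Choi, Hwang, and Hyun
\cite{CHH} introduced a model whose coefficients depend on quantum-weighted
moments of the unknown, and proved global well-posedness and decay by the
macro--micro method. They adapted the same argument to the diffusive scaling in
\cite{CHH2}. We know of no other proof of their theorem. The aim of this paper
is to give a simpler one.

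\subsection{Nonlinear quantum Fokker--Planck equation}

Fix $\hbar>0$, and let $\kappa=1$ for bosons and $\kappa=-1$ for fermions.
With $F(f):=f(1+\hbar\kappa f)$, the model of \cite{CHH} reads
\begin{equation}\label{eq:main}
\pa_tf+p\cdot\nabla_xf=\rho\,\nabla_p\cdot\{\Theta\nabla_pf+(p-u)F(f)\},
\qquad (x,p)\in\R^3\times\R^3,
\end{equation}
where
\begin{equation}\label{eq:fields}
\rho=\int f\rd p,\qquad
u=\frac{\int pF(f)\rd p}{\int F(f)\rd p},\qquad
\Theta=\frac1{3\rho}\int(|p|^2-u\cdot p)F(f)\rd p.
\end{equation}
Given $\theta_0>0$ with $\hbar e^{-\theta_0}<1$, the reference equilibrium and
the associated weight are
\[
\cF(p):=\big(e^{|p|^2/2+\theta_0}-\hbar\kappa\big)^{-1},\qquad \mu:=F(\cF).
\]

\subsection{Main results}

Write $f=\cF+\sm\,g$ and $H^s=H^s(\R^3\times\R^3)$. A \emph{solution} on a time
interval $I$ is a real function $g\in C(I;H^s)$ for which the fields
\eqref{eq:fields} are defined and \eqref{eq:main} holds in the sense of
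distributions. A hat denotes the unitary Fourier transform in $x$, and
$\|g\|_{\Hneg}:=\||\xi|^{-\sigma}\hat g\|_{L^2_{\xi,p}}$.

\begin{theorem}\label{thm}
Let $s>3$. There are $\delta_{\rm in},C>0$, depending only on
$s,\hbar,\kappa,\theta_0$, such that the following holds whenever
$\|g_0\|_{H^s}\le\delta_{\rm in}$.
\begin{enumerate}
\item[(i)] There is exactly one solution $g\in C([0,\infty);H^s)$ with
$g(0)=g_0$, and
\[
\sup_{t\ge0}\|g(t)\|_{H^s}\le C\|g_0\|_{H^s}.
\]
\item[(ii)] If $f(0)\ge0$, then $f(t)\ge0$ for all $t\ge0$. If $\kappa=-1$ and
$f(0)\le1/\hbar$, then $f(t)\le1/\hbar$ for all $t\ge0$.
\item[(iii)] If $g_0\in\Hneg$ for some $0<\sigma<\frac32$, then, for all $t\ge0$
and all integers $0\le l\le s$,
\[
\|g(t)\|_{\Hneg}^2
+(1+t)^{l+\sigma}\sum_{l\le|\alpha|\le s}\|\pa_x^\alpha g(t)\|_{L^2_{x,p}}^2
\le C_\sigma\big(\|g_0\|_{H^s}^2+\|g_0\|_{\Hneg}^2\big).
\]
\end{enumerate}
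\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.1]{CHH}, which treats integers
$s\ge4$, data with $f(0)\ge0$, and $l\le s-1$. As in that theorem, the negative
Sobolev norm of $g_0$ may be large, and $\delta_{\rm in}$ does not depend on
$\sigma$.
\end{remark}

Three observations shorten the proof. First, the definitions of $u$ and $\Theta$
say that the collision flux is orthogonal to four fixed vector fields.
Projecting them out puts the equation in the form
\[
\pa_tg+p\cdot\nabla_xg+MB^*Bg=-B^*N(g),
\]
where $M>0$, $B$ is of first order in $p$, and $N(g)$ has three terms. No
expansion of $u$ or $\Theta$ has to be computed, and coercivity reduces to the
Gaussian Poincar\'e inequality. For the linear part, this factorization is the
operator form of the dissipation identity in the proof of
\cite[Lemma 3.2]{CHH}. For the classical equation, a related idea is to view the
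collision term as a constrained gradient flow \cite{CG04,HW26}.

Second, the damping of the conserved quantities follows from
$[\pa_{p_j},p_j]=1$. We use a compensating function in the sense of Kawashima
\cite{Kaw90}; see also \cite{Dua11,Wyn24}. Ours is the mixed term
$\la\nabla_xg,\nabla_pg\ra$ of \cite{Vil09,MN06}, with $\nabla_p$ compressed to a
finite-dimensional space so that it becomes bounded on $L^2$. Its positivity
takes one integration by parts, and it replaces the macroscopic equations.
Velocity derivatives are then recovered all at once by a parabolic estimate.

Third, the frequency $\xi$ is damped at a rate comparable to
$\min\{|\xi|^2,1\}$, so the linear estimate tolerates a Fourier weight that grows
in time at a smaller rate. This is a polynomial version of the weights of Foias
and Temam \cite{FT89}, which were applied to decay problems in \cite{OT00}. The
nonlinearity is controlled by a single convolution inequality; for Fourier-side
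treatments of other kinetic equations, see \cite{DLSS21,CGT25}. One contraction
on $[0,\infty)$ gives the solution, and one application of Gr\"onwall's lemma
gives (iii) for all $\sigma$ and $l$.

For (ii) we keep the truncation argument of \cite[Appendix A.2]{CHH}, in a form
that also gives uniqueness. No result of \cite{CHH} is assumed. Apart from
textbook inequalities, we use only the Gaussian Poincar\'e inequality and Lions'
theorem on linear parabolic equations. Both are stated where they are needed.

\subsection{Organization of the paper}

Section \ref{sec:form} factorizes the equation. Section \ref{sec:non} introduces
the norms and bounds $N(g)$, and Section \ref{sec:lin} treats the linear problem.
Existence and decay are proved in Section \ref{sec:glob}. Appendix \ref{app}
proves the pointwise bounds and uniqueness.

\section{Perturbative formulation and structure of the linearized operator}
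\label{sec:form}

In this section we introduce the operator $B$, rewrite \eqref{eq:main} in terms
of it, and prove its coercivity.

\subsection{Preliminaries}

We write $\la\cdot,\cdot\ra$ and $|\cdot|_2$ for the inner product and norm of
the complex space $L^2(\R^3_p)$, and $\la\xi\ra:=(1+|\xi|^2)^{1/2}$. Let
\[
D\phi:=(\phi,\nabla_p\phi,p\phi),\qquad V:=\{\phi:|D\phi|_2<\infty\}.
\]
Constants $c,C>0$ may depend on $s,\hbar,\kappa,\theta_0$. Dependence on $\sigma$
is indicated explicitly.

Put $\eta:=1+2\hbar\kappa\cF$ and $M:=\int\cF\rd p$. Since
$\hbar e^{-\theta_0}<1$, the functions $\cF$ and $\sm$ are positive and belong to
the Schwartz class. They satisfy
\begin{equation}\label{eq:elem}
\nabla_p\cF=-p\mu,\qquad \nabla_p\sm=-\tfrac12p\eta\sm,\qquad
ce^{-|p|^2/2}\le\mu\le Ce^{-|p|^2/2}.
\end{equation}
In particular, $\int|p|^2\mu\rd p=3M$. For $f=\cF+\sm\,g$ we have
\begin{equation}\label{eq:F}
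F(f)=\mu+\eta\sm\,g+\hbar\kappa\mu g^2.
\end{equation}
Consider the operator $A$ and its adjoint,
\[
A\phi:=\sm\,\nabla_p\frac{\phi}{\sm}=\nabla_p\phi+\tfrac12p\eta\phi,\qquad
A^*G=-\frac1{\sm}\nabla_p\cdot(\sm\,G),
\]
and the spaces
\[
\cN:=\operatorname{span}\{1,p_1,p_2,p_3,|p|^2\}\sm,\qquad
\cZ:=A\cN=\{(b+\nu p)\sm:b\in\mathbb C^3,\ \nu\in\mathbb C\}.
\]
Let $P$ be the orthogonal projection onto $\cN$. Let $\Pi$ be the orthogonal
projection of vector fields onto $\cZ^\perp$, and define
\[
B:=\Pi A,\qquad B^*=A^*\Pi.
\]
Since $\cZ$ consists of Schwartz functions, $\Pi$, $B$, and $B^*$ also act on
tempered distributions. If $\zeta_1,\dots,\zeta_4$ is an orthonormal basis of
$\cZ$, then
\begin{equation}\label{eq:B}
B\phi=\nabla_p\phi+\tfrac12p\phi+R\phi,\qquad
R\phi:=\hbar\kappa p\cF\phi-\sum_{j=1}^4\la\phi,A^*\zeta_j\ra\zeta_j .
\end{equation}

\subsection{The factorized equation}

\begin{lemma}\label{lem:fact}
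Let $g\in C(I;H^s)$ be such that the fields \eqref{eq:fields} are defined. Then
\eqref{eq:main} is equivalent to
\begin{equation}\label{eq:g}
\pa_tg+p\cdot\nabla_xg+MB^*Bg=-B^*N(g),
\end{equation}
where
\begin{equation}\label{eq:N}
N(g):=(\rho\Theta-M)Ag+\{(\rho-\rho\Theta)p-\rho u\}\eta g
+\hbar\kappa(\rho p-\rho u)\sm\,g^2.
\end{equation}
\end{lemma}

\begin{proof}
Set $J:=\mu^{-1/2}\rho\{\Theta\nabla_pf+(p-u)F(f)\}$, so that \eqref{eq:main}
reads $\pa_tg+p\cdot\nabla_xg=-A^*J$. The definitions of $u$ and $\Theta$ give
\[
\int J\sm\rd p=0,\qquad \int p\cdot J\sm\rd p=\rho(-3\rho\Theta+3\rho\Theta)=0.
\]
Thus $J=\Pi J$ and $A^*J=B^*J$. By \eqref{eq:elem},
$\mu^{-1/2}\nabla_pf=Ag-p(\sm+\eta g)$. Together with \eqref{eq:F}, this gives
\[
J=MAg+N(g)+\{(\rho-\rho\Theta)p-\rho u\}\sm .
\]
The last term lies in $\cZ$, where $B^*$ vanishes, and $B^*A=B^*B$.
\end{proof}

\subsection{Coercivity}

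The Gaussian Poincar\'e inequality \cite[Proposition 4.1.1]{BGL14} states that
\[
\inf_{a\in\mathbb C}\int|h-a|^2e^{-|p|^2/2}\rd p
\le\int|\nabla_ph|^2e^{-|p|^2/2}\rd p .
\]

\begin{lemma}\label{lem:coer}
For $\phi\in V$,
\[
c|D\phi|_2^2\le|B\phi|_2^2+|\phi|_2^2\le C|D\phi|_2^2,
\qquad |\phi-P\phi|_2\le C|B\phi|_2.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:B}, because $R$ is bounded on $L^2$ and
\[
|\nabla_p\phi+\tfrac12p\phi|_2^2
=|\nabla_p\phi|_2^2+\tfrac14|p\phi|_2^2-\tfrac32|\phi|_2^2.
\]
Since $A\phi-B\phi\in\cZ=A\cN$, there is $\phi_1\in\cN$ with
$B\phi=A(\phi-\phi_1)$. Apply the Poincar\'e inequality to
$h=(\phi-\phi_1)/\sm$ and use the bounds on $\mu$ in \eqref{eq:elem}:
\[
|\phi-P\phi|_2\le\inf_a|\phi-\phi_1-a\sm|_2
\le C|A(\phi-\phi_1)|_2=C|B\phi|_2.\qedhere
\]
\end{proof}

\section{Nonlinear estimates}\label{sec:non}

We now define two time-dependent norms, one for existence and one for decay, and
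estimate $N(g)$ in both at once.

\subsection{Weighted norms}

Let $y$ be the Fourier variable dual to $p$. For $\xi\in\R^3$, let $\Lambda_\xi$
be the Fourier multiplier in $p$ with symbol
$\lambda(\xi,y):=(1+|\xi|^2+|y|^2)^{s/2}$, and set
\[
|\phi|_\xi:=|\Lambda_\xi\phi|_2 .
\]
To include functions of $x$ alone, we put $|a|_2:=|a|$ and
$|a|_\xi:=\la\xi\ra^s|a|$ for a number $a$. We have
$\la\xi\ra^s\le\lambda(\xi,y)$ and
$\lambda(\xi,y+y')\le C\lambda(\xi,y)\la y'\ra^s$. Hence, for every Schwartz
function $\chi(p)$,
\begin{equation}\label{eq:schw}
\la\xi\ra^s|\phi|_2\le|\phi|_\xi,\qquad |\chi|_\xi\le C_\chi\la\xi\ra^s,\qquad
|\chi\phi|_\xi+\Big|\int\chi\phi\rd p\Big|_\xi\le C_\chi|\phi|_\xi .
\end{equation}
In particular, $R$ and $R^*$ are bounded for $|\cdot|_\xi$, uniformly in $\xi$.

For $t\ge0$, $0\le\sigma<\frac32$, and $n\ge1$, define
\[
m(\xi):=\min\{|\xi|,1\},\qquad
W(t,\xi):=\big(1+\varepsilon t\,m(\xi)^2\big)^{\frac{s+2}2},\qquad
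\omega(\xi):=\min\{m(\xi)^{-\sigma},n\}.
\]
The number $\varepsilon>0$ is fixed in Proposition \ref{prop:lin}. We also write
$m$ for the Fourier multiplier in $x$ with symbol $m(\xi)$. For $h=h(x,p)$ or
$h=h(x)$, let
\[
\|h\|_t^2:=\int W^2|\hat h(\xi)|_\xi^2\rd\xi,\qquad
[h]_t^2:=\int\omega^2W^2|\hat h(\xi)|_2^2\rd\xi .
\]
Then $\|h\|_{H^s}=\|h\|_0\le\|h\|_t\le(1+\varepsilon t)^{(s+2)/2}\|h\|_{H^s}$.
The truncation at height $n$ serves only to ensure that
$[h]_t\le n\|h\|_t$ is finite.

In the rest of this section, $\|\cdot\|_*$ stands for either $\|\cdot\|_t$ or
$[\,\cdot\,]_t$. A constant $C_*$ is independent of $t$, $\varepsilon$, and $n$.
It may depend on $\sigma$ only in the second case.

\subsection{The product estimate}

\begin{lemma}\label{lem:prod}
Let each of $h_1,h_2$ belong to $L^2_x$ or to $\la p\ra L^2_{x,p}$. Then
\[
\|h_1h_2\|_*\le C_*\|h_1\|_*\,\|mh_2\|_t\le C_*\|h_1\|_*\,\|h_2\|_t.
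\]
\end{lemma}

\begin{proof}
Write $\xi=\xi_1+\xi_2$ and $k_0(\xi):=\la\xi\ra^{3/2-s}$.

\medskip\noindent
{\bf Step 1. The velocity variable.} We claim that
\begin{equation}\label{eq:vel}
|\phi_1\phi_2|_\xi\le C\{k_0(\xi_1)+k_0(\xi_2)\}|\phi_1|_{\xi_1}|\phi_2|_{\xi_2},
\qquad
|\phi_1\phi_2|_2\le Ck_0(\xi_2)|\phi_1|_2|\phi_2|_{\xi_2}.
\end{equation}
By Cauchy--Schwarz, the Fourier transform of $\phi_j$ in $p$ has $L^1$ norm at
most
\[
\|\lambda(\xi_j,\cdot)^{-1}\|_{L^2}|\phi_j|_{\xi_j}=Ck_0(\xi_j)|\phi_j|_{\xi_j}.
\]
This bounds $\phi_2$ in $L^\infty$ and gives the second inequality. The first
follows from Young's convolution inequality and
$\lambda(\xi,y_1+y_2)\le C\{\lambda(\xi_1,y_1)+\lambda(\xi_2,y_2)\}$. If a factor
$\phi_i$ is a number, use this last bound with $y_i=0$, together with
$|\phi_j|_2\le k_0(\xi_j)|\phi_j|_{\xi_j}$ for $j=1,2$.

\medskip\noindent
{\bf Step 2. The weights.} The function $m$ is even and subadditive. Therefore
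$W(t,\xi)\le CW(t,\xi_1)W(t,\xi_2)$. With $\beta:=\max\{1,\sigma\}$, we also get
\[
\frac{\omega(\xi)}{\omega(\xi_1)}
\le\max\Big\{1,\frac{m(\xi_1)}{m(\xi)}\Big\}^{\sigma}
\le\Big(1+\frac{m(\xi_2)}{m(\xi)}\Big)^{\beta}
\le2m(\xi_2)\big\{m(\xi_2)^{-\beta}+m(\xi)^{-\beta}\big\}.
\]
For the norm $\|\cdot\|_t$ we use this with $\sigma=0$, that is, with
$\omega=1$. Set $k(\xi):=k_0(\xi)+|\xi|^{-\beta}\mathbf 1_{|\xi|\le1}$. Since
$k_0\le1$,
\[
\{k_0(\xi_1)+k_0(\xi_2)\}\big\{m(\xi_2)^{-\beta}+m(\xi)^{-\beta}\big\}
\le C\{k(\xi)+k(\xi_1)+k(\xi_2)\}.
\]
Moreover, $k\in L^2(\R^3)$, precisely because $s>3$ and $\sigma<\frac32$.

\medskip\noindent
{\bf Step 3. Convolution.} Let $H,H_1,H_2$ be the square roots of the integrands
that define $\|h_1h_2\|_*^2$, $\|h_1\|_*^2$, and $\|mh_2\|_t^2$. Minkowski's
inequality and Steps 1 and 2 give
\[
H\le C\{k\,(H_1*H_2)+(kH_1)*H_2+H_1*(kH_2)\}.
\]
Each of the three terms has $L^2$ norm at most
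$\|k\|_{L^2}\|H_1\|_{L^2}\|H_2\|_{L^2}$. For the first this follows from
$L^2*L^2\subset L^\infty$, and for the others from $L^1*L^2\subset L^2$.
\end{proof}

\subsection{Estimates for the nonlinear flux}

Let $q(g):=(\rho-M,\ \rho\Theta-M,\ \rho u)$.

\begin{lemma}\label{lem:N}
There is $\delta_0\in(0,1]$, independent of $t,\varepsilon,\sigma,n$, with the
following property. If $\|g\|_t,\|h\|_t\le\delta_0$, then the fields
\eqref{eq:fields} are defined, $|q(g)|\le M/2$ pointwise, and
\begin{align}
\|N(g)\|_*&\le C_*\|g\|_*\|mDg\|_t,\label{eq:N1}\\
\|N(g)-N(h)\|_t&\le C\|g-h\|_t\|mDg\|_t+C\|h\|_t\|mD(g-h)\|_t.\label{eq:N2}
\end{align}
\end{lemma}

\begin{proof}
Call a map $g\mapsto a(g)$ \emph{controlled} if, for both norms $\|\cdot\|_*$ and
all $g,h$ as in the statement,
\[
\|a(g)\|_*\le C_*\|g\|_*,\qquad \|a(g)-a(h)\|_t\le C\|g-h\|_t .
\]
The identity is controlled. By Lemma \ref{lem:prod}, products of controlled maps
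are controlled. By \eqref{eq:schw}, so are their moments against Schwartz
functions. In view of \eqref{eq:F}, the vector $z=(z_0,z_1,z_2,z_3)$ given by
\[
z_0:=\int\sm\,g\rd p,\qquad (z_1,z_2,z_3):=\int(1,p,|p|^2)\{F(f)-\mu\}\rd p
\]
is therefore controlled. In particular, $|z|\le C\delta_0$ by Sobolev embedding.
Now
\[
\rho=M+z_0,\qquad u=\frac{z_2}{\int\mu\rd p+z_1},\qquad
\rho\Theta=M+\frac{z_3-u\cdot z_2}3 .
\]
Thus the pointwise claims hold for small $\delta_0$, and
$q=\sum_{|\gamma|\ge1}c_\gamma z^\gamma$ is a fixed power series that converges
near $z=0$. Lemma \ref{lem:prod} gives
\[
\|z^\gamma\|_*\le C_*(C\delta_0)^{|\gamma|-1}\|z\|_*,\qquad
\|z(g)^\gamma-z(h)^\gamma\|_t
\le|\gamma|(C\delta_0)^{|\gamma|-1}\|z(g)-z(h)\|_t .
\]
In the first bound the lemma is used once with $\|\cdot\|_*$ and afterwards only
with $\|\cdot\|_t$, so $C$ does not depend on $\sigma$. Summing the series shows
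that $q$ is controlled, for a small $\delta_0$ independent of $\sigma$.

By \eqref{eq:N}, each component of $N(g)$ is a finite sum of products
$a(g)b(g)$. Here $a(g)$ is a component of $q(g)$, $g$, or $q(g)g$, and so is
controlled. The factor $b(g)$ is a component of $Dg$ times a constant or a
Schwartz function of $p$. It is linear in $g$, and
$\|mb(g)\|_t\le C\|mDg\|_t$ by \eqref{eq:schw}. Lemma \ref{lem:prod} now yields
\eqref{eq:N1} and \eqref{eq:N2}.
\end{proof}

\section{Global energy estimates}\label{sec:lin}

This section treats the linear problem
\begin{equation}\label{eq:lin}
\pa_tg+p\cdot\nabla_xg+MB^*Bg=-B^*G,\qquad g(0)=g_0,
\end{equation}
with real data $g_0\in H^s$ and $G\in L^2(0,\infty;H^s)$. We solve it one
frequency at a time. Fix $\xi\ne0$ such that $\hat g_0(\xi)\in H^s_p$ and
$\hat G(\cdot,\xi)\in L^2(0,\infty;H^s_p)$, as is the case for almost every
$\xi$. The equation for $\phi(t)=\hat g(t,\xi)$ is
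\begin{equation}\label{eq:mode}
\pa_t\phi+i(p\cdot\xi)\phi+B^*(MB\phi+\hat G)=0,\qquad\phi(0)=\hat g_0(\xi).
\end{equation}
All constants in the estimates below are independent of $\xi$.

\subsection{Velocity regularity}

We use Lions' theorem \cite[Chapter XVIII, \S\S1 and 3]{DL92} in the following
form. Let $\mathcal A:V\to V'$ be linear and bounded, with
$\re\la\mathcal A\psi,\psi\ra\ge c|D\psi|_2^2-C|\psi|_2^2$. For $\psi_0\in L^2$
and $\ell\in L^2(0,T;V')$, the problem $\psi'+\mathcal A\psi=\ell$,
$\psi(0)=\psi_0$ has a unique solution in $L^2(0,T;V)\cap H^1(0,T;V')$. Functions
in this class belong to $C([0,T];L^2)$ and satisfy
$\ddt|\psi|_2^2=2\re\la\psi',\psi\ra$.

\begin{lemma}\label{lem:reg}
Problem \eqref{eq:mode} has a unique solution such that $\phi$ and
$\Lambda_\xi\phi$ lie in Lions' class for every $T$. It satisfies
\begin{equation}\label{eq:reg}
\ddt|\phi|_\xi^2+c|D\phi|_\xi^2\le C\la\xi\ra^{2s}|\phi|_2^2+C|\hat G|_\xi^2.
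\end{equation}
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_\xi$. It commutes with $\nabla_p$, and
$\Lambda p_j\Lambda^{-1}-p_j$ is the Fourier multiplier with symbol
$-i\pa_{y_j}\lambda/\lambda$, whose modulus is at most $s/\la\xi\ra$. Hence
$\Lambda^{-1}$ preserves $V$ and $V'$. By \eqref{eq:B} and \eqref{eq:schw},
\[
\Lambda(ip\cdot\xi)\Lambda^{-1}=ip\cdot\xi+R_1,\qquad
\Lambda B\Lambda^{-1}=B+R_2,\qquad \Lambda B^*\Lambda^{-1}=B^*+R_3,
\]
with $R_1,R_2,R_3$ bounded on $L^2$, uniformly in $\xi$. In terms of
$\psi=\Lambda\phi$, equation \eqref{eq:mode} becomes
\begin{equation}\label{eq:psi}
\pa_t\psi+(ip\cdot\xi+R_1)\psi+(B^*+R_3)\{M(B+R_2)\psi+\Lambda\hat G\}=0 .
\end{equation}
For fixed $\xi$, the operator $ip\cdot\xi:V\to L^2$ is bounded and
skew-symmetric. By Lemma \ref{lem:coer}, Lions' theorem applies to
\eqref{eq:psi}. Pairing with $\psi$ gives
\[
\frac12\ddt|\psi|_2^2+M|B\psi|_2^2
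\le C(|B\psi|_2+|\psi|_2)(|\psi|_2+|\hat G|_\xi),
\]
and therefore $\ddt|\psi|_2^2+c|D\psi|_2^2\le C|\psi|_2^2+C|\hat G|_\xi^2$.
For $\delta>0$, splitting at $|y|^2=1/\delta$ shows that
\[
|\psi|_2^2\le\delta|\nabla_p\psi|_2^2+C_\delta\la\xi\ra^{2s}|\phi|_2^2.
\]
Take $\delta$ small and use $|D\phi|_\xi\le C|D\psi|_2$ to obtain
\eqref{eq:reg}.
\end{proof}

\subsection{Damping of each frequency}

\begin{lemma}\label{lem:hypo}
There is a quadratic form $E_\xi$ with
$\frac12|\cdot|_2^2\le E_\xi\le2|\cdot|_2^2$ such that the solution of
\eqref{eq:mode} satisfies
\begin{equation}\label{eq:hypo}
\ddt E_\xi(\phi)+c\,m^2E_\xi(\phi)\le C|\hat G|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Pairing \eqref{eq:mode} with $\phi$ gives
\begin{equation}\label{eq:basic}
\ddt|\phi|_2^2+M|B\phi|_2^2\le M^{-1}|\hat G|_2^2.
\end{equation}
Let $Q$ be the orthogonal projection onto
$\operatorname{span}\{p^\alpha\sm:|\alpha|\le3\}$. With $e:=\xi/|\xi|$, set
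\[
K:=Q\,(e\cdot\nabla_p)\,Q,\qquad
\mathfrak b(\varphi):=2\re\la K\big((e\cdot p)\varphi\big),\varphi\ra .
\]
The operator $K$ is skew-adjoint. Since $Q$ projects onto a finite-dimensional
space of Schwartz functions, $K$, $BK$, and the form $\mathfrak b$ are bounded on
$L^2$, uniformly in $e$. If $\varphi\in\cN$, then $Q$ fixes both $\varphi$ and
$(e\cdot p)\varphi$. Hence
\[
\mathfrak b(\varphi)
=2|\varphi|_2^2+\int(e\cdot p)\,e\cdot\nabla_p|\varphi|^2\rd p=|\varphi|_2^2
\qquad(\varphi\in\cN).
\]
So the bounded quadratic form $\mathfrak b-|\cdot|_2^2$ vanishes at $P\phi$, and
Lemma \ref{lem:coer} gives
\[
\mathfrak b(\phi)\ge|\phi|_2^2-C|\phi|_2|\phi-P\phi|_2
\ge|\phi|_2^2-C|\phi|_2|B\phi|_2 .
\]
The operator $S:=-iK$ is self-adjoint, and \eqref{eq:mode} yields
\[
\ddt\la S\phi,\phi\ra=-|\xi|\,\mathfrak b(\phi)-2\re\la MB\phi+\hat G,BS\phi\ra .
\]
Multiply by $m^2/|\xi|$, which is at most $m\le1$. Then
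\begin{equation}\label{eq:cross}
\frac{m^2}{|\xi|}\ddt\la S\phi,\phi\ra
\le-m^2|\phi|_2^2+Cm|\phi|_2\big(|B\phi|_2+|\hat G|_2\big)
\le-\frac{m^2}2|\phi|_2^2+C|B\phi|_2^2+C|\hat G|_2^2 .
\end{equation}
Define $E_\xi(\phi):=|\phi|_2^2+\vartheta m^2|\xi|^{-1}\la S\phi,\phi\ra$ with a
small constant $\vartheta>0$. Adding $\vartheta$ times \eqref{eq:cross} to
\eqref{eq:basic} proves \eqref{eq:hypo}.
\end{proof}

\subsection{The weighted linear estimate}

Let $X$ be the Banach space of real functions $g\in C([0,\infty);H^s)$ with
\[
\|g\|_X^2:=\sup_{t\ge0}\|g(t)\|_t^2+\int_0^\infty\|mDg(t)\|_t^2\rd t<\infty .
\]

\begin{proposition}\label{prop:lin}
There is $\varepsilon>0$, depending only on $s,\hbar,\kappa,\theta_0$, such that
\eqref{eq:lin} has a real solution $g\in C([0,\infty);H^s)$ that is linear in
$(g_0,G)$ and satisfies
\begin{align}
\|g\|_X^2&\le C\|g_0\|_{H^s}^2+C\int_0^\infty\|G(\tau)\|_\tau^2\rd\tau,
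\label{eq:L1}\\
[g(t)]_t^2&\le C[g_0]_0^2+C\int_0^t[G(\tau)]_\tau^2\rd\tau
\qquad\text{for all }t,\sigma,n.\label{eq:L2}
\end{align}
\end{proposition}

\begin{proof}
Take one constant $c$ for which both \eqref{eq:reg} and \eqref{eq:hypo} hold, and
put $\varepsilon:=c/(2s+4)$. Then $\pa_tW^2\le\frac c2m^2W^2$. Hence
$Z:=W^2E_\xi(\phi)$ and $Y:=W^2|\phi|_\xi^2$ satisfy
\begin{align}
Z'+\tfrac c2m^2Z&\le CW^2|\hat G|_2^2,\label{eq:Z}\\
Y'+\tfrac c2W^2|D\phi|_\xi^2&\le C\la\xi\ra^{2s}Z+CW^2|\hat G|_\xi^2.\label{eq:Y}
\end{align}
Let $U(t):=|\phi(0)|_\xi^2+\int_0^tW^2|\hat G|_\xi^2\rd\tau$, which is
nondecreasing. Integrating \eqref{eq:Z} gives
\begin{equation}\label{eq:Zint}
\la\xi\ra^{2s}\Big(Z(t)+m^2\int_0^tZ\rd\tau\Big)\le CU(t).
\end{equation}
Since $W^2|D\phi|_\xi^2\ge Y$, inequality \eqref{eq:Y} implies
\[
Y(t)\le CU(t)+C\int_0^te^{-c(t-\tau)/2}\la\xi\ra^{2s}Z(\tau)\rd\tau\le CU(t).
\]
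Next multiply \eqref{eq:Y} by $m^2$, integrate in time, and use \eqref{eq:Zint}
again. Altogether,
\begin{equation}\label{eq:point}
\sup_{\tau\le t}W^2|\phi|_\xi^2+\int_0^tW^2m^2|D\phi|_\xi^2\rd\tau\le CU(t).
\end{equation}

The operators in \eqref{eq:psi} depend continuously on $\xi$, so
$\hat g(t,\xi):=\phi(t)$ is measurable in $\xi$. By \eqref{eq:point} and
dominated convergence, it defines a function $g\in C([0,\infty);H^s)$, which
solves \eqref{eq:lin}. Uniqueness in Lemma \ref{lem:reg} shows that $g$ is real
and linear in the data. Integrating \eqref{eq:point} in $\xi$ gives
\eqref{eq:L1}. Multiplying \eqref{eq:Z} by $\omega^2$ and integrating in time and
in $\xi$ gives \eqref{eq:L2}.
\end{proof}

\section{Global existence and large-time behavior}\label{sec:glob}

We now combine Lemma \ref{lem:N} with Proposition \ref{prop:lin}.

\subsection{Global existence}

\begin{proof}[Proof of the existence part of Theorem \ref{thm}]
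For $\|g\|_X\le\delta_0$, let $\Phi(g)$ be the solution of \eqref{eq:lin} with
$G=N(g)$ given by Proposition \ref{prop:lin}. By \eqref{eq:N1}, \eqref{eq:N2},
and \eqref{eq:L1}, there is a constant $C_1$ such that, on this ball,
\[
\|\Phi(g)\|_X\le C_1\|g_0\|_{H^s}+C_1\|g\|_X^2,\qquad
\|\Phi(g)-\Phi(h)\|_X\le C_1(\|g\|_X+\|h\|_X)\|g-h\|_X .
\]
Choose $\delta_{\rm in}$ so that
$2C_1\delta_{\rm in}\le\min\{\delta_0/2,\,1/(4C_1)\}$. Then $\Phi$ maps the
closed ball of radius $2C_1\|g_0\|_{H^s}$ in $X$ into itself, with Lipschitz
constant at most $\frac12$. Its fixed point $g$ solves \eqref{eq:g}, so it is a
global solution by Lemma \ref{lem:fact}. Moreover,
\begin{equation}\label{eq:X}
\sup_{t\ge0}\|g(t)\|_{H^s}\le\|g\|_X\le2C_1\|g_0\|_{H^s}\le\delta_0/2,
\end{equation}
which is the bound in (i).
\end{proof}

\subsection{Large-time behavior}

\begin{proof}[Proof of Theorem \ref{thm}\,{\rm(iii)}]
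By \eqref{eq:L2} and \eqref{eq:N1}, the fixed point satisfies
\[
[g(t)]_t^2\le C[g_0]_0^2
+C_\sigma\int_0^t\|mDg(\tau)\|_\tau^2\,[g(\tau)]_\tau^2\rd\tau .
\]
By \eqref{eq:X}, we have $[g(t)]_t\le n$ and
$\int_0^\infty\|mDg\|_\tau^2\rd\tau\le1$. Gr\"onwall's lemma therefore gives
$[g(t)]_t^2\le Ce^{C_\sigma}[g_0]_0^2$. Let $n\to\infty$, use
$m^{-2\sigma}\le1+|\xi|^{-2\sigma}$ on the right-hand side, and add the bound for
$\|g(t)\|_t^2$ from \eqref{eq:X}. This yields
\begin{equation}\label{eq:decay}
\int\big(m^{-2\sigma}+\la\xi\ra^{2s}\big)W^2|\hat g(t,\xi)|_2^2\rd\xi
\le C_\sigma\big(\|g_0\|_{H^s}^2+\|g_0\|_{\Hneg}^2\big).
\end{equation}
The left-hand side dominates $\|g(t)\|_{\Hneg}^2$, because $m\le|\xi|$ and
$W\ge1$. Since $l+\sigma\le s+2$, we also have
\[
(1+t)^{l+\sigma}\sum_{l\le|\alpha|\le s}|\xi^\alpha|^2
\le C\{(1+t)m^2\}^{l+\sigma}m^{-2\sigma}\la\xi\ra^{2s}
\le CW^2\big(m^{-2\sigma}+\la\xi\ra^{2s}\big).
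\]
Thus \eqref{eq:decay} contains all the estimates in (iii).
\end{proof}

\appendix

\section{Admissible bounds and uniqueness}\label{app}

The remaining assertions of Theorem \ref{thm} follow from one energy inequality,
applied to three different functions.

\subsection{A truncation estimate}

Let $w$ be either $\la p\ra^8$ or $(1+|x|^2+|p|^2)^{-4}$. In both cases,
\begin{equation}\label{eq:w}
|p\cdot\nabla_xw|+\la p\ra|\nabla_pw|\le Cw.
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $h\in C([0,T];H^1_{\rm loc})\cap C^1([0,T];L^2_{\rm loc})$ satisfy
$h(0)\le0$ and
\[
\pa_th+p\cdot\nabla_xh=\nabla_p\cdot\{a\nabla_ph+(\nu p+b)h+G\},
\]
where $a=a(t,x)$, $\nu=\nu(t,x)$, and $b=b(t,x,p)$ are bounded and $\inf a>0$.
Assume that $\la p\ra w(h^2+|\nabla_ph|^2)+w|G|^2$ is integrable on
$(0,T)\times\R^6$. Then $h_+:=\max\{h,0\}$ satisfies
\[
\iint wh_+^2(t)\rd x\rd p\le C\int_0^t\iint w\,(h_+^2+|G|^2)\rd x\rd p\rd\tau,
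\]
where $C$ depends on the bounds for the coefficients.
\end{lemma}

\begin{proof}
Test the equation with $wh_+$. In the term containing $\nu$, write
$h_+\nabla_ph_+=\frac12\nabla_ph_+^2$ and integrate by parts once more. This
gives, in time-integrated form,
\begin{align*}
\frac12\ddt\iint wh_+^2+\iint aw|\nabla_ph_+|^2
&=\frac12\iint\{p\cdot\nabla_xw+\nu(3w-p\cdot\nabla_pw)\}h_+^2\\
&\quad-\iint ah_+\nabla_ph_+\cdot\nabla_pw
-\iint(bh_++G)\cdot\nabla_p(wh_+).
\end{align*}
To justify the computation, multiply $w$ by a smooth cutoff $\chi(x/r,p/r)$. The
terms containing derivatives of the cutoff are $O(1/r)$ by the integrability
assumption, and we let $r\to\infty$. By \eqref{eq:w} and Young's inequality, the
right-hand side is at most $\iint aw|\nabla_ph_+|^2+C\iint w(h_+^2+|G|^2)$.
\end{proof}

Consider any solution with $\|g(t)\|_{H^s}\le\delta_0$ on a compact time
interval. Lemma \ref{lem:N}, used with the norm $\|\cdot\|_0$, shows that $\rho$,
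$\rho u$, and $\rho\Theta$ are bounded and that $\rho\Theta\ge M/2$. Since $s>3$,
the function $\la p\ra f$ is bounded. Equation \eqref{eq:main} gives
$f\in C_tH^2_{\rm loc}\cap C^1_tL^2_{\rm loc}$. In each application below we take
$a=\rho\Theta$.

\subsection{Propagation of the admissible bounds}

\begin{proof}[Proof of Theorem \ref{thm}\,{\rm(ii)}]
Take $w=(1+|x|^2+|p|^2)^{-4}$. The function $h=-f$ solves the equation of Lemma
\ref{lem:trunc} with
\[
\nu=\rho,\qquad b=-\rho u+\hbar\kappa\rho(p-u)f,\qquad G=0.
\]
If $\kappa=-1$, then $h=f-1/\hbar$ satisfies $F(f)=-\hbar fh$, and it solves that
equation with
\[
\nu=0,\qquad b=-\hbar\rho(p-u)f,\qquad G=0.
\]
In both cases $h$ and $\nabla_ph$ are bounded in $L^\infty+L^2$, while
$\la p\ra w\in L^1\cap L^\infty(\R^6)$. So the integrability assumption holds. If
$h(0)\le0$, Lemma \ref{lem:trunc} and Gr\"onwall's lemma give $h_+(t)=0$ for all
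$t\ge0$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm}]
Let $g$ be the solution of Section \ref{sec:glob}, and let
$\tilde g\in C([0,T];H^s)$ be any solution with the same datum. Let $t_0$ be the
largest time such that they agree on $[0,t_0]$, and suppose that $t_0<T$. By
\eqref{eq:X} and continuity, both have $H^s$ norm at most $\delta_0$ on some
interval $[t_0,t_1]$ with $t_1>t_0$.

On this interval, $h=f-\tilde f=\sm\,(g-\tilde g)$ solves the equation of Lemma
\ref{lem:trunc} with $\nu=\rho$, $b=-\rho u+\hbar\kappa\rho(p-u)(f+\tilde f)$,
and
\[
G=(\rho\Theta-\tilde\rho\tilde\Theta)\nabla_p\tilde f
+\{(\rho-\tilde\rho)p-(\rho u-\tilde\rho\tilde u)\}F(\tilde f).
\]
The proof of Lemma \ref{lem:N} shows that $q$ is a Lipschitz function of the
moments $z$. Hence, pointwise in $(t,x)$,
\[
|q(g)-q(\tilde g)|\le C\int\la p\ra^2|h|\rd p\le C|\la p\ra^4h|_2 .
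\]
Since $H^s\subset L^\infty_xH^1_p$, the norms $|\la p\ra^4\nabla_p\tilde f|_2$
and $|\la p\ra^5F(\tilde f)|_2$ are bounded in $(t,x)$. With $w=\la p\ra^8$, it
follows that $\iint w|G|^2\le C\iint wh^2$. The integrability assumption holds
because of the factor $\sm$ in $h$. Applying Lemma \ref{lem:trunc} to $h$ and to
$-h$ and adding, we obtain
\[
\iint wh^2(t)\rd x\rd p\le C\int_{t_0}^t\iint wh^2\rd x\rd p\rd\tau,
\qquad t_0\le t\le t_1.
\]
Thus $h=0$ on $[t_0,t_1]$, which contradicts the choice of $t_0$.
\end{proof}

\end{document}
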